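\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Largest induced trees in $K_r$-free graphs: an exact result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{claim*}{Claim}

\begin{document}
\maketitle

\begin{abstract}
  Let $t_r(n)$ be the largest $t$ such that every connected $K_r$-free
  graph on $n$ vertices has an induced tree on $t$ vertices.  For
  $r \geq 4$, results of Erd\H{o}s, Saks, and S\'os and of Fox, Loh, and
  Sudakov give this function up to a constant factor.  We determine it
  exactly for every $r \geq 4$ and all $n \geq r^{2\sqrt{r}+150}$, and
  identify the unique largest graph for each value of $t$ in this range.
  The formula does not extend to all $n$: the threshold cannot be
  replaced by any fixed power of $r$.  When the tree must pass through
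  a prescribed vertex, we solve the problem exactly for all $r \geq 4$
  and all $n$.
\end{abstract}

\section{Introduction}

Write $t(G)$ for the order of a largest induced tree in a graph $G$, and
$t_r(n)$ for the smallest value of $t(G)$ among connected $K_r$-free
graphs with $n$ vertices.  The study of these parameters goes back to
Erd\H{o}s, Saks, and S\'os \cite{ESS}.  There is also a rooted parameter
$t(G,v)$, in which only trees containing the vertex $v$ are counted.

For triangle-free graphs, Matou\v{s}ek and \v{S}\'amal \cite{MS} showed
that $t_3(n) \leq 2\sqrt{n}+1$, by blowing up the vertices of a path
into independent sets whose sizes increase towards the middle.  Fox,
Loh, and Sudakov \cite{FLS} proved that $t_3(n) \geq \sqrt{n}$.  Soon
afterwards, Pfender \cite{Pf} solved the rooted problem: a connected
triangle-free graph with $t(G,v) \leq k+1$ has at most
$1+\binom{k+1}{2}$ vertices, and this is sharp.

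Once triangles are allowed, the growth becomes logarithmic.  The best
published bounds for $r \geq 4$ that we know of are
\begin{displaymath}
  \frac{\log n}{4 \log r} \ \leq \ t_r(n) \ \leq \
  \frac{2\log(n-1)}{\log(r-2)} + 2 .
\end{displaymath}
The lower bound is due to Fox, Loh, and Sudakov \cite{FLS}.  The upper
bound comes from the construction in \cite{ESS}, the line graph of a
balanced tree with maximum degree $r-1$.

Our main result replaces these estimates by an exact formula.  Put
$q = r-2$, and define
\begin{displaymath}
  g(k) = q^k + 2q^{k-1} + 3q^{k-2} + \cdots + kq,
\end{displaymath}
with $g(k)=0$ for $k \leq 0$.  For a positive integer $t$, let
\begin{displaymath}
  M_r(t) = g(a) + g(b) + a + 1, \qquad \text{where } \
  a = \left\lfloor \frac{t-1}{2} \right\rfloor, \quad
  b = \left\lfloor \frac{t}{2} \right\rfloor .
\end{displaymath}

\begin{theorem}
  \label{thm:main}
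  Let $r \geq 4$ and $t \geq \max\{300, 4\sqrt{r}\}$.  Every connected
  $K_r$-free graph $G$ with $t(G) \leq t$ has at most $M_r(t)$ vertices,
  and up to isomorphism exactly one such graph attains this bound.
  Consequently, for all $n \geq r^{2\sqrt{r}+150}$,
  \begin{displaymath}
    t_r(n) = \min\{t : M_r(t) \geq n\}.
  \end{displaymath}
\end{theorem}

For example, $M_4(2k) = 3(2^{k+1}-k-2)$ and $M_4(2k+1) = 2^{k+3}-3k-7$.
In general, the formula gives $t_r(n) \geq 2\log_{r-2} n - 6$ in the
stated range.  The extremal graph is not a line graph.  It is obtained
by blowing up the graph of Erd\H{o}s, Saks, and S\'os in the manner of
Matou\v{s}ek and \v{S}\'amal.

Some lower bound on $n$ is necessary.  We will show that for every fixed
odd $t \geq 5$ the bound $M_r(t)$ is false when $r$ is large, so no
threshold polynomial in $r$ would suffice.  The rooted problem, on the
other hand, has a single answer for all values of the parameters.

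\begin{theorem}
  \label{thm:rooted}
  Let $r \geq 4$ and $k \geq 0$.  If $G$ is a connected $K_r$-free graph
  and $t(G,v) \leq k+1$, then $G$ has at most $1+g(k)$ vertices.  Up to
  isomorphism, exactly one pair $(G,v)$ attains this bound.
\end{theorem}

Setting $q=1$ in this formula gives Pfender's bound, so Theorem
\ref{thm:rooted} extends his theorem to all clique sizes.  Since
$k+1-j \leq \binom{k}{j}$ for $1 \leq j \leq k$, we have
$1+g(k) \leq (q+1)^k$.  Hence
\begin{equation}
  \label{eq:all-n}
  t_r(n) \geq 1 + \frac{\log n}{\log (r-1)}
  \qquad \text{for all } r \geq 4 \text{ and } n \geq 1,
\end{equation}
which improves the bound of \cite{FLS} by a factor of more than four
even outside the range of Theorem \ref{thm:main}.

Two earlier ideas play a part in the proofs.  From \cite{FLS} we take
the induction on rooted graphs, its reduction to a problem about
weighted components, and the use of vertices with private components;
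like Pfender \cite{Pf}, we measure components by integers.  From
Gy\'arf\'as \cite{Gy} we take the method of growing an induced path by
repeatedly stepping into a large component.

Section \ref{sec:rooted} describes the extremal graphs and derives
Theorem \ref{thm:rooted} from an abstract lemma, which is proved in
Section \ref{sec:lemma}.  Theorem \ref{thm:main} is proved in Section
\ref{sec:main}, and the last section discusses small $n$.  Throughout,
$q = r-2 \geq 2$.  We identify a set of vertices with the subgraph it
induces, write $X+u$ for $X \cup \{u\}$, and put $N[v] = N(v)+v$.

\section{Trees through a given vertex}
\label{sec:rooted}

We first collect some facts about $g$.  For $k \geq 1$,
\begin{equation}
  \label{eq:g}
  g(k) = q\big(g(k-1)+k\big) \qquad \text{and} \qquad
  q^k \leq g(k) \leq 4q^k .
\end{equation}
The differences $g(k)-g(k-1) = q+\cdots+q^k$ increase, so $g$ is convex.
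Separating the $y$ highest powers in $g(x+y)$ from the others gives
\begin{equation}
  \label{eq:super}
  g(x+y) \geq g(x) + q^x g(y) \qquad \text{for } x,y \geq 0,
\end{equation}
and in particular $g$ is superadditive.  We will also use the
Erd\H{o}s--Szekeres bound \cite{ES}: a graph with clique number at most
$w$ and independence number at most $k$ has fewer than $\binom{k+w}{k}$
vertices.

Next we describe the constructions.  Let $F_0$ be the graph with no
vertices.  To build $F_k$, take a complete $q$-partite graph with parts
$A_1, \ldots, A_q$ of size $k$, called the \emph{top} of $F_k$.  Add $q$
disjoint copies of $F_{k-1}$, and join $A_i$ completely to the top of
the $i$-th copy.  By (\ref{eq:g}), $F_k$ has $g(k)$ vertices.  Let $R_k$
consist of $F_k$ and a root $v$ joined to its top.  Let $G_{r,t}$
consist of disjoint copies of $F_a$ and $F_b$, together with an
independent set $S$ of size $a+1$ joined completely to both tops.  These
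graphs are connected, and have $1+g(k)$ and $M_r(t)$ vertices,
respectively.

Each of them arises from a graph $L$ by blowing up vertices into
independent \emph{classes}, where every block of $L$ is a $K_{q+1}$ and
every vertex of $L$ lies in at most two blocks.  Thus both are
$K_r$-free.  Every induced tree of $L$ is a path, and is a shortest path
between its ends.  If $T$ is an induced tree of the blow-up with at
least two vertices, then the classes it meets form such a path
$X_0, \ldots, X_d$.  An inner class contains only one vertex of $T$,
since two would create a 4-cycle.  Therefore
\begin{displaymath}
  |T| \leq |X_0| + |X_d| + d - 1 .
\end{displaymath}
A class of size $j$ in $F_k$ is at distance $k-j$ from the top.  If $T$
contains the root of $R_k$, then the root is an end of the path, because
its neighbors in $L$ form a clique.  This gives $t(R_k,v) \leq k+1$.  In
$G_{r,t}$ we get $|T| \leq 2a+1$, $a+b+1$, or $2b$, according as none,
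one, or both of the end classes lie in $F_b$.  Hence
$t(G_{r,t}) \leq t$.

We turn to the upper bound in Theorem \ref{thm:rooted}.  For a vertex
set $X$, let $\kappa(X)$ be the least $j \geq 0$ with $|X| \leq g(j)$.
The bound can be restated as follows.
\begin{description}
\item[$(*)$] If $u \notin X$ and $X+u$ is connected and $K_r$-free, then
  $X+u$ has an induced tree consisting of $u$ and at least $\kappa(X)$
  vertices of $X$.
\end{description}
The information needed for the inductive step is recorded in the next
definition.

\begin{definition}
  A \textbf{system} consists of a graph $A$ and a finite set of
  \textbf{items}, where each item $i$ has a nonempty neighborhood
  $N_i \subseteq A$ and a positive integer weight $\kappa_i$.  Its
  \textbf{mass} is $\mu = \sum_i g(\kappa_i)$.  The \textbf{score} of an
  independent set $I \subseteq A$ is
  \begin{displaymath}
    |I| + \sum_{i \,:\, |N_i \cap I| = 1} \kappa_i .
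  \end{displaymath}
  The system is \textbf{$k$-bounded} if no score exceeds $k$.  It is
  \textbf{$k$-standard} if $A$ is complete $q$-partite with parts
  $A_1, \ldots, A_q$, and there are exactly $q$ items, all of weight
  $k-1$, with neighborhoods $A_1, \ldots, A_q$.
\end{definition}

\begin{lemma}
  \label{lem:main}
  Let $k \geq 2$, and consider a $k$-bounded system in which $A$ has
  clique number at most $q$.
  \begin{description}
  \item[(i)] We have $|A| + \mu \leq g(k)$.  If equality holds, then the
    system is $k$-standard and all parts of $A$ have size $k$.
  \item[(ii)] If $\mu > (q - \frac18)\, g(k-1)$, then the system is
    $k$-standard.
  \end{description}
\end{lemma}

Assume this lemma for now.  The \emph{system of} a connected rooted
graph $(G,v)$ has $A = N(v)$, and one item for each component $D_i$ of
$G - N[v]$.  This item has weight $\kappa(D_i)$, and $N_i$ is the set of
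vertices of $A$ with a neighbor in $D_i$.  Clearly
\begin{equation}
  \label{eq:count}
  |G| - 1 \leq |A| + \mu .
\end{equation}

We prove the bound in Theorem \ref{thm:rooted} by induction on $|G|$.
If $k=0$ then $G$ is a single vertex, and if $k=1$ then $G$ is a clique,
so the whole theorem is immediate in these cases.  Let $k \geq 2$, and
let $I \subseteq A$ be independent.  For each $i$ with
$N_i \cap I = \{u\}$ for some $u$, apply $(*)$ to the smaller graph
$D_i+u$.  Together with the star $I+v$, the resulting trees form an
induced tree through $v$ whose order exceeds the score of $I$.  So the
system of $(G,v)$ is $k$-bounded.  Since $A$ has clique number at most
$q$, Lemma \ref{lem:main}(i) and (\ref{eq:count}) give
$|G| \leq 1+g(k)$.  This establishes $(*)$.  It also shows that
$t(G,v) \leq k+1$ always makes the system of $(G,v)$ $k$-bounded.

To deal with equality, here and in Theorem \ref{thm:main}, we need to
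know that a standard structure can be rooted in only one way.

\begin{lemma}
  \label{lem:twins}
  Let $k \geq 2$, let $D$ be a vertex set in a $K_r$-free graph, and let
  $s, s' \notin D$.  Suppose that for each $u \in \{s,s'\}$ the graph
  $D+u$ is connected, $t(D+u,u) \leq k+1$, and the system of $(D+u,u)$
  is $k$-standard.  Then $s$ and $s'$ have the same neighbors in $D$.
\end{lemma}

\noindent \textbf{Proof.}\, Let $A = N(s) \cap D$ have parts $A_i$, with
corresponding components $D_i$, and define $A'$, $A'_i$, $D'_i$ likewise
for $s'$.  By symmetry, it is enough to rule out a vertex
$x \in A' \cap D_1$.  In the graph $D$, any two vertices of $A'$ are
within distance two, whereas $x$ is at distance at least three from
$D_2, \ldots, D_q$.  Hence $A'$ misses these sets, and so
$D_2 \subseteq D'_j$ for some $j$.

Choose $y \in A'_j$ equal or adjacent to $x$.  Then $y \in A_1 \cup D_1$.
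The connected set $D'_j+y$ contains $D_2$, so we may take in it a
shortest path $P$ from $y$ to a vertex $z \notin A_1 \cup D_1$.
Necessarily $z \in A_i$ for some $i \geq 2$.  The only neighbor of $s'$
on $P$ is $y$, and the only vertex of $P+s'$ with a neighbor in $D_i$ is
$z$.  Applying $(*)$ to $D_i+z$, we extend $P+s'$ to an induced tree
with at least $3+(k-1)$ vertices.  This contradicts
$t(D+s',s') \leq k+1$. \hfill $\Box$

\vspace{2mm}

Uniqueness in Theorem \ref{thm:rooted} now follows by induction on $k$.
Suppose that $k \geq 2$ and $|G| = 1+g(k)$.  By Lemma \ref{lem:main}(i),
the system of $(G,v)$ is $k$-standard, with $|A_i| = k$ and
$|D_i| = g(k-1)$.  Every $u \in A_i$ has $t(D_i+u,u) \leq k$, since $v$
can be added to any induced tree of $D_i+u$ through $u$.  So $D_i+u$ is
a copy of $R_{k-1}$ with root $u$.  All $u \in A_i$ have the same
neighbors in $D_i$: this is trivial for $k=2$, and follows from Lemma
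\ref{lem:twins} for $k \geq 3$.  Thus $G$ is a copy of $R_k$ with root
$v$.

\section{Main lemma}
\label{sec:lemma}

We begin by bounding the mass alone.  The \emph{restriction} of a system
to $A' \subseteq A$ keeps those items whose neighborhoods meet $A'$, and
replaces $N_i$ by $N_i \cap A'$.  Restricting a $k$-bounded system, or
discarding some of its items, leaves it $k$-bounded.

\begin{lemma}
  \label{lem:mass}
  If a system is $k$-bounded and $A$ has clique number at most
  $w \leq q$, then $\mu \leq w\, g(k-1)$.  If in addition all weights
  are at most $k-2$, then
  \begin{displaymath}
    \mu \leq w\big(q + g(k-2)\big) + \binom{w+1}{2} g(k-3).
  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, We use induction on $|A|$, for all $k$ and
$w$ simultaneously, and may assume that there is at least one item.
Pick $u \in A$, and let $p$ be the total weight of the items with
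$N_i = \{u\}$.  If $p=0$, then restricting to $A \setminus \{u\}$ loses
no item, and we are done.  So let $p \geq 1$.

Write $\mu = \mu_1+\mu_2+\mu_3$, where $\mu_1$ comes from the items with
$u \in N_i$, $\mu_2$ from those with $N_i \subseteq A \setminus N[u]$,
and $\mu_3$ from the rest.  The score of $\{u\}$ shows that the first
group has total weight at most $k-1$, so
$\mu_1 \leq g(p) + g(k-1-p)$.  The second group forms a
$(k-1-p)$-bounded system on $A \setminus N[u]$, because adding $u$ to an
independent set there gains at least $1+p$.  By induction,
$\mu_2 \leq w\,g(k-2-p) \leq g(k-1-p)$.  As $q^p \geq 2$, inequality
(\ref{eq:super}) yields
\begin{displaymath}
  \mu_1 + \mu_2 \leq g(p) + 2g(k-1-p) \leq g(k-1).
\end{displaymath}
The items of the third group all survive in the restriction to $N(u)$,
which has clique number at most $w-1$.  So $\mu_3 \leq (w-1)g(k-1)$, and
the first assertion follows.

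If all weights are at most $k-2$, then superadditivity and convexity
give $\mu_1 \leq g(1)+g(k-2) = q+g(k-2)$.  Also $\mu_2 \leq w\,g(k-3)$.
Adding the second assertion for $\mu_3$, with $w-1$ in place of $w$,
completes the induction. \hfill $\Box$

\subsection{Proof of Lemma \ref{lem:main}}

Call the vertex sets of the components of the complement of $A$
\emph{pieces}.  Distinct pieces are completely joined in $A$, so their
clique numbers sum to at most $q$.  Fix a piece $A'$, let $w$ be its
clique number, and let $\mu'$ be the mass of the restriction to $A'$.

Suppose that an item $i$ has weight $k-1$, the largest possible, and let
$u \in N_i$.  Then $u$ lies in the neighborhood of no other item.
Moreover, every non-neighbor $u'$ of $u$ lies in $N_i$, or else
$\{u,u'\}$ would have score at least $k+1$.  So if $N_i$ meets $A'$,
then it contains $A'$, and $i$ is the only item in the restriction.
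Call $A'$ \emph{good} if this happens and $w=1$.  A good piece has
$|A'| \leq k$ and $\mu' = g(k-1)$.  We claim that every other piece
satisfies
\begin{equation}
  \label{eq:bad}
  \mu' \leq \tfrac78\, w\, g(k-1) \qquad \text{and} \qquad
  |A'| + \mu' < w\big(k + g(k-1)\big).
\end{equation}

A nonconstant multiset can be ordered in at least two ways, so
$\binom{w+j-1}{j} \leq (w^j+w)/2$.  Since $A'$ has independence number
at most $k$, and $k \geq 2$, we obtain
\begin{displaymath}
  |A'| \leq \binom{k+w}{k} - 1 = \sum_{j=1}^k \binom{w+j-1}{j}
  < wk + \frac{w}{2}\big(g(k-1) - g(k-2)\big).
\end{displaymath}
Thus the second inequality in (\ref{eq:bad}) holds whenever
\begin{equation}
  \label{eq:enough}
  \mu' \leq \frac{w}{2}\big(g(k-1) + g(k-2)\big).
\end{equation}
If the restriction has no items, or if it has an item of weight $k-1$
and $w \geq 2$, then $\mu' \leq \frac{w}{2} g(k-1)$, and (\ref{eq:bad})
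follows.

In the remaining case there are items, all of weight at most $k-2$, and
so $k \geq 3$.  By (\ref{eq:g}), we have
$\frac{w+1}{2} g(k-3) \leq \frac34 g(k-2)$ and
$g(k-1) \geq q\,g(k-2)+2q$.  Lemma \ref{lem:mass} therefore gives
\begin{displaymath}
  \mu' \leq w\big(q + \tfrac74\, g(k-2)\big) \leq \tfrac78\, w\, g(k-1).
\end{displaymath}
If $q \geq 3$, the same estimates give (\ref{eq:enough}).  If $w=1$,
then $|A'| \leq k$, which also suffices.  Finally, let $q=w=2$.  Here
$g(j) = 2^{j+2}-2j-4$ for $j \geq 0$, and
$|A'| \leq \binom{k+2}{2}-1 = 2k+\binom{k}{2}$.  By Lemma
\ref{lem:mass},
\begin{displaymath}
  2g(k-1) - \mu' \geq 2g(k-1) - 4 - 2g(k-2) - 3g(k-3)
  = 2^{k-1} + 6k - 14 > \binom{k}{2}.
\end{displaymath}
This proves (\ref{eq:bad}).

Every item survives in the restriction to some piece.  So if some piece
is not good, summing over the pieces gives
$\mu \leq (q-\frac18)g(k-1)$ and $|A|+\mu < q(k+g(k-1)) = g(k)$.  If all
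pieces are good, then there are at most $q$ of them, $|A| \leq qk$, and
each piece meets the neighborhood of exactly one item, of weight $k-1$.
Either there are fewer than $q$ items, and $\mu \leq (q-1)g(k-1)$, or
the system is $k$-standard, and $\mu = q\,g(k-1)$.  Both parts of the
lemma follow. \hfill $\Box$

\section{Trees without a prescribed vertex}
\label{sec:main}

We now prove Theorem \ref{thm:main}.  Let
$t \geq \max\{300,4\sqrt r\}$, and let $G=(V,E)$ be a connected
$K_r$-free graph with $t(G) \leq t$ and $n \geq M_r(t)$ vertices.  Our
aim is to show that $G$ is isomorphic to $G_{r,t}$.  We will walk
through $G$ until we reach a vertex with two sides of nearly $g(a)$ and
$g(b)$ vertices, and then recover the exact structure from Lemmas
\ref{lem:main} and \ref{lem:twins}.  Note that $a+b+1=t$.

Since $t \geq 300$, we have
\begin{equation}
  \label{eq:numeric}
  64t^3 \leq 2^{t/6-7} \leq q^{t/6-7}.
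\end{equation}
The hypothesis $t \geq 4\sqrt r$ is used only to show that the maximum
degree $\Delta$ of $G$ satisfies
\begin{equation}
  \label{eq:degree}
  \Delta \leq \frac{q^{t/2-5}}{64t^3}.
\end{equation}
Indeed, a neighborhood has clique number at most $q$ and independence
number less than $t$, so $\Delta < \binom{q+t}{t}$.  If $q \leq 64$, this
is at most $(t+1)^q \leq q^{t/3}$, because
$q/\ln q < 16 < t/(3\ln(t+1))$.  If $64 < q \leq t$, it is at most
$4^t \leq q^{t/3}$.  In both cases (\ref{eq:numeric}) gives
(\ref{eq:degree}).  If $t < q \leq t^2/16$, then
$\sqrt q/t + 1/\sqrt q \leq 1/4+4/t < 3/(4e)$, and so
\begin{displaymath}
  \binom{q+t}{t} \leq \left(\frac{e(q+t)}{t}\right)^t
  \leq \left(\frac34\right)^t q^{t/2} \leq \frac{q^{t/2}}{t^{13}}
  \leq \frac{q^{t/2-5}}{64t^3}.
\end{displaymath}

Let $m = \lceil t/3 \rceil$, and call a set $X$ \emph{large} if
$\kappa(X) \geq m$.  Put $\eta = q^{t/2-2}/(16t)$.  As $a-1 \geq t/2-2$,
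we have
\begin{equation}
  \label{eq:eta}
  \Delta \leq \eta/t \qquad \text{and} \qquad
  2t\eta \leq \tfrac18\, g(a-1).
\end{equation}

\begin{lemma}
  \label{lem:small}
  If $s \notin D$ and $D+s$ is connected, then fewer than $\eta$
  vertices of $D$ lie outside the large components of
  $D \setminus N(s)$.
\end{lemma}

\noindent \textbf{Proof.}\, The system of $(D+s,s)$ is $(t-1)$-bounded.
Fix $1 \leq j < m$, and let $U \subseteq N(s) \cap D$ be a minimal set
meeting the neighborhood of every item of weight $j$.  A vertex lies in
at most $t$ such neighborhoods, so the corresponding components have at
most $4tq^j|U|$ vertices in total.  For $j \leq 3$ this is at most
$\eta/t$, by (\ref{eq:degree}).

Let $j \geq 4$.  By minimality, each $u \in U$ has an item $i$ of weight
$j$ with $N_i \cap U = \{u\}$.  Hence the independence number $\alpha$
of $U$ satisfies $\alpha(j+1) \leq t$, and
$|U| \leq \binom{q+\alpha}{\alpha} \leq (q+1)^\alpha \leq
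q^{1.6t/(j+1)}$.  The convex function $j + 1.6t/(j+1)$ is at most
$t/3+5$ at both ends of the interval $[4,t/3]$.  So
$4tq^j|U| \leq 4tq^{t/3+5} \leq \eta/t$, by (\ref{eq:numeric}).  Summing
over $j$ and adding the neighbors of $s$, we get at most
$m\eta/t < \eta$ vertices. \hfill $\Box$

\subsection{Finding the center}

A \emph{split} is a triple $(C,s,D)$, where $C$, $\{s\}$, $D$ are
disjoint, no edge joins $C$ to $D$, and both $C+s$ and $D+s$ are
connected.  Its \emph{loss} is $n-1-|C|-|D|$.  Applying $(*)$ on each
side shows that
\begin{equation}
  \label{eq:split}
  \kappa(C) + \kappa(D) \leq t-1 .
\end{equation}

Given a split with $|D| \geq \eta$, we can make the following
\emph{move}.  Let $D_1, \ldots, D_\ell$ be the large components of
$D \setminus N(s)$; by Lemma \ref{lem:small} there is at least one.
Take a minimal set $U \subseteq N(s) \cap D$ such that each $D_i$ has a
neighbor in $U$.  By minimality, we can choose a component $D_i$ with
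exactly one neighbor $u$ in $U$.  Replace the split by $(C',u,D_i)$,
where
\begin{displaymath}
  C' = C \cup \{s\} \cup (U \setminus \{u\}) \cup \bigcup_{j \neq i} D_j .
\end{displaymath}
The set $C'+u$ is connected and no edge joins $C'$ to $D_i$, so this is
again a split.  By Lemma \ref{lem:small}, the loss increases by less
than $\eta$.  In a sequence of consecutive moves, the middle vertices
form an induced path, since the new third set contains no neighbor of
the old middle vertex.  Such a sequence therefore has at most $t-1$
moves.

\begin{description}
\item[Stage 1.] Start from $(\emptyset, v, V \setminus \{v\})$ for any
  vertex $v$, and move as long as $C$ is not large.  This is possible,
  because in that case
  $|D| \geq n-1-g(m-1)-t\eta \geq g(b)-t\eta \geq \eta$.  When we stop,
  both sides are large.  Exchange them if necessary so that
  $|C| \leq |D|$.  Then (\ref{eq:split}) gives $|C| \leq g(a) \leq g(b)$.

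\item[Stage 2.] Move as long as $|D| > g(b)$, always entering a largest
  component.
\end{description}

We must check that the moves in Stage 2 are allowed, and we claim that
they preserve the inequality $|C| \leq g(b)$.  The set $C$ only grows,
so it stays large.  By $(*)$, we have $t(D+s,s) \leq t-m \leq 2m$, so all
scores in the system of $(D+s,s)$ are below $2m$.  Hence no vertex of $U$
has neighbors in two large components.  By minimality, we may then write
$U = \{u_1, \ldots, u_\ell\}$, where $u_i$ has a neighbor in $D_j$
precisely when $i=j$.  Two non-adjacent vertices of $U$ would have score
at least $2m+2$, so $U$ is a clique and $\ell \leq q$.

In particular, we may enter a largest component, say $D_1$.  For
$j \geq 2$, the edge $u_1u_j$ joins the trees given by $(*)$ in $D_1+u_1$
and $D_j+u_j$ into one induced tree.  Thus $2\kappa(D_j)+2 \leq t$, and
$|D_j| \leq g(b-1)$.  Also $\kappa(D) \geq b+1$, so (\ref{eq:split})
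gives $|C| \leq g(a-1) \leq g(b-1)$.  Consequently,
\begin{displaymath}
  |C'| = |C| + 1 + \sum_{j=2}^{\ell} (|D_j|+1)
  \leq q\big(g(b-1)+1\big) \leq g(b),
\end{displaymath}
as claimed.

At the end of Stage 2, both sides have at most $g(b)$ vertices, and the
loss is at most $(2t-2)\eta$.  Let $C$ again denote the smaller side, so
that $|C| \leq g(a)$ by (\ref{eq:split}).  Since $n-1 \geq g(a)+g(b)$,
we have found a split with
\begin{equation}
  \label{eq:central}
  |C| \geq g(a) - (2t-2)\eta \qquad \text{and} \qquad
  |D| \geq g(b) - (2t-2)\eta .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Consider any split satisfying (\ref{eq:central}).  By (\ref{eq:eta}), we
have $\kappa(C) \geq a$ and $\kappa(D) \geq b$, and (\ref{eq:split})
forces equality in both.  It follows from $(*)$ that
$t(C+s,s) = a+1$ and $t(D+s,s) = b+1$.  By (\ref{eq:count}) and
(\ref{eq:eta}), the system of $(D+s,s)$ has mass at least
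\begin{displaymath}
  |D| - \Delta > g(b) - \tfrac18\, g(a-1) > (q-\tfrac18)\, g(b-1).
\end{displaymath}
So it is $b$-standard, by Lemma \ref{lem:main}(ii).  In the same way,
the system of $(C+s,s)$ is $a$-standard.  As $q \geq 2$, this implies
that $C$ and $D$ are themselves connected.

Take the split found above, and enlarge its sides to a maximal pair
$C$, $D$ of disjoint connected sets with no edge between them.  Let $S$
be the set of vertices outside $C \cup D$ with a neighbor in $C \cup D$;
it is nonempty because $G$ is connected.  By maximality, each $s \in S$
has neighbors in both $C$ and $D$.  So $(C,s,D)$ is a split satisfying
(\ref{eq:central}), and the previous paragraph applies to every
$s \in S$.

In particular, every $s \in S$ lies in an induced tree of order $t$
inside $C \cup \{s\} \cup D$.  A neighbor of $s$ outside
$C \cup S \cup D$ could be added to this tree as a leaf, which is
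impossible.  Hence $V = C \cup S \cup D$.

By Lemma \ref{lem:twins}, all vertices of $S$ have the same neighbors in
$C$, and the same neighbors in $D$.  Their common neighborhood $A$ in
$D$ is complete $q$-partite, so it contains $K_q$.  Since $G$ is
$K_{q+2}$-free, $S$ is independent.  Take $u \in A$, and let $D_1$ be the
component of $D \setminus A$ adjacent to $u$.  As $\kappa(D_1) = b-1$,
there is an induced tree through $u$ in $D_1+u$ with at least $b$
vertices.  All of $S$ can be added to it as leaves at $u$.  Therefore
$|S| \leq t-b = a+1$, and
\begin{displaymath}
  n = |C| + |D| + |S| \leq g(a) + g(b) + a + 1 = M_r(t).
\end{displaymath}
We assumed that $n \geq M_r(t)$, so equality holds throughout.  By
Theorem \ref{thm:rooted}, $C+s$ and $D+s$ are copies of $R_a$ and $R_b$
with root $s$.  Thus $G$ is isomorphic to $G_{r,t}$.

It remains to deduce the formula for $t_r(n)$.  By (\ref{eq:g}),
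\begin{equation}
  \label{eq:M}
  M_r(t) = \frac{g(a+1)}{q} + g(b) \leq 4q^a + 4q^b \leq q^{t/2+3}.
\end{equation}
Let $t_0 = \max\{300, \lceil 4\sqrt r\, \rceil\} \leq 4\sqrt r + 292$.  If
$n \geq r^{2\sqrt r+150}$, then $n > M_r(t_0)$.  So the least $t$ with
$M_r(t) \geq n$ satisfies $t-1 \geq t_0$, and the first part of the
theorem, applied to $t-1$, gives $t_r(n) \geq t$.  A connected induced
subgraph of $G_{r,t}$ on $n$ vertices shows that $t_r(n) \leq t$.
\hfill $\Box$

\section{Concluding remarks}

Theorem \ref{thm:rooted} holds without exceptions, and one might hope
that Theorem \ref{thm:main} does too.  However, for fixed odd $t \geq 5$
and $r \to \infty$ we have $M_r(t) = (2+o(1))\,r^{(t-1)/2}$, and
Spencer's method for Ramsey lower bounds \cite{Sp} produces graphs which
are larger by a power of $r$.

\begin{claim*}
  Fix $t \geq 5$ and $1 < \gamma < \frac{t}{2} - \frac{1}{t-1}$.  For
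  all large $r$, there is a connected $K_r$-free graph $G$ with
  $t(G) \leq t$ and at least $r^\gamma$ vertices.
\end{claim*}

\noindent \textbf{Proof.}\, We use the Lov\'asz Local Lemma (see
\cite[Chapter 5]{AS}).  It states that finitely many events can all be
avoided if each is assigned a number $x_i \in [0,1)$ so that the $i$-th
event has probability at most $x_i \prod_j (1-x_j)$, where $j$ runs over
the neighbors of $i$ in a dependency graph.

Let $n = t\lceil r^\gamma \rceil$, $p = (\ln r)^2/r$, and
$h = \binom{t}{2}$.  Since $\gamma(t-1) < h-1$, we have
$n^{t-1}p^h = o(p)$.  Delete each edge of $K_n$ independently with
probability $p$.  For each set of $t+1$ vertices, consider the event
that it loses at least $h$ edges.  This has probability at most $cp^h$
for some $c = c(t)$, and we assign to it $x = 2cp^h$.  For each set of
$r$ vertices, consider the event that it loses no edge.  This has
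probability at most $e^{-p\binom r2}$, and we assign to it
$y = n^{-2r}$.

Join two events if their sets share a pair of vertices.  For an event on
a set of size $j$, the product in the Local Lemma is at least
\begin{displaymath}
  (1-x)^{\binom j2 n^{t-1}} (1-y)^{n^r}
  = (1-o(1))\, e^{-o(p)\binom j2}.
\end{displaymath}
For $j=t+1$ this exceeds $1/2$.  For $j=r$, its product with $y$ is
$e^{-o(p)\binom r2}$, because $r \ln n = o(pr^2)$.  So all the events
can be avoided.  The resulting graph is $K_r$-free, and any $t+1$ of its
vertices span more than $\binom{t+1}{2}-h = t$ edges.  It therefore has
no induced tree on more than $t$ vertices, and at most $t$ components.
Take $G$ to be a largest component. \hfill $\Box$

\vspace{2mm}

We have not determined $t_r(n)$ for $n < r^{2\sqrt r+150}$, but our
argument does interpolate between the leading constants 1 in
(\ref{eq:all-n}) and 2 in Theorem \ref{thm:main}.  If $0 < \beta \leq 1/2$
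is fixed, $r \to \infty$, and $\log n = r^{\beta+o(1)}$, then
\begin{displaymath}
  t_r(n) \geq \left(\frac{1}{1-\beta} - o(1)\right) \frac{\log n}{\log r}.
\end{displaymath}
To see this, let $G$ be connected and $K_r$-free on $n$ vertices, and
put $t = \lfloor 2\log_q n \rfloor - 7$.  Then $t \geq 300$, and
$M_r(t) < n$ by (\ref{eq:M}).  By Section \ref{sec:main}, either
$t(G) > t$, which suffices, or (\ref{eq:degree}) fails and
$\Delta \geq n^{1-o(1)}$.  In the latter case let $k = t(G)$, which is at
least $r^{\beta-o(1)}$ by (\ref{eq:all-n}).  The bound then follows from
$\Delta \leq \binom{q+k}{k} \leq (e+eq/k)^k \leq r^{(1-\beta+o(1))k}$.

It remains open whether $t_r(n) = 2\log_{r-2} n + O(1)$ holds uniformly
for all $r \geq 4$ and all $n$.  Better estimates for ordinary Ramsey
numbers would not take our proof much further, since Brada\v{c}
\cite{Br} has shown that $R(k,r) \geq (r/k)^{(1-o(1))k}$ when $k$ and
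$r/k$ tend to infinity.  One would instead have to find, in graphs with
very large degrees, induced trees substantially larger than the stars
which Ramsey's theorem provides.

\begin{thebibliography}{9}

\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method},
  4th ed., Wiley, 2016.

\bibitem{Br} D. Brada\v{c}, Off-diagonal Ramsey numbers, preprint,
  arXiv:2605.28793, 2026.

\bibitem{ESS} P. Erd\H{o}s, M. Saks, and V. T. S\'os, Maximum induced
  trees in graphs, \emph{J. Combin. Theory Ser. B} \textbf{41} (1986),
  61--79.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in
  geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{FLS} J. Fox, P.-S. Loh, and B. Sudakov, Large induced trees in
  $K_r$-free graphs, \emph{J. Combin. Theory Ser. B} \textbf{99} (2009),
  494--501.

\bibitem{Gy} A. Gy\'arf\'as, Problems from the world surrounding perfect
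  graphs, \emph{Zastos. Mat.} \textbf{19} (1987), 413--441.

\bibitem{MS} J. Matou\v{s}ek and R. \v{S}\'amal, Induced trees in
  triangle-free graphs, \emph{Electron. J. Combin.} \textbf{15} (2008),
  R41.

\bibitem{Pf} F. Pfender, Rooted induced trees in triangle-free graphs,
  \emph{J. Graph Theory} \textbf{64} (2010), 206--209.

\bibitem{Sp} J. Spencer, Asymptotic lower bounds for Ramsey functions,
  \emph{Discrete Math.} \textbf{20} (1977), 69--76.

\end{thebibliography}

\end{document}
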